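\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}

\begin{document}

\title[Projections on growth spaces and the approximation problem]
{Projections acting on growth spaces of holomorphic functions and the approximation problem}
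\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the unit ball, the polydisc or the whole of $\C^d$, $d\ge2$. For a continuous weight $v>0$ on $G$, let $H^\infty_v(G)$ be the space of holomorphic functions $f$ such that $v|f|$ is bounded, and let $H^0_v(G)$ be the subspace where $v|f|$ vanishes at the boundary. We prove that every closed subspace of $c_0$ is isomorphic to a complemented subspace of $H^0_v(G)$ for a suitable $v$. In particular $H^0_v(G)$ may fail the approximation property, which solves the approximation problem for weighted spaces of holomorphic functions in the negative. For a suitable weight, $H^\infty_v(G)$ contains a complemented copy of the dual of every separable Banach space, and we identify its isomorphism class. We also obtain a bounded pseudoconvex domain $\Omega\subset\C^3$ such that neither $A(\Omega)$ nor $H^\infty(\Omega)$ has the approximation property.
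\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Much of what is known about the Banach space structure of growth spaces of holomorphic functions comes from bounded projections and multipliers. For weights with rotational symmetry these operators can be built from the Taylor series, and they yield approximation theorems and isomorphic classifications \cite{BBG,Lu,LuTa}. This paper is concerned with weights without symmetry. We determine which Banach spaces occur as complemented subspaces of growth spaces in two or more variables, and we deduce that these spaces need not have the approximation property. We begin with the definitions.

Let $G\subset\C^d$ be a domain and let $\Hol(G)$ be the space of holomorphic functions on $G$. A \emph{weight} is a continuous function $v:G\to(0,\infty)$. It induces the growth space
$$
H^\infty_v(G)=\Big\{f\in\Hol(G):\ \nm{f}_v=\sup_{z\in G}v(z)|f(z)|<\infty\Big\}.
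$$
The closed subspace $H^0_v(G)$ consists of those $f$ for which $v|f|$ vanishes at the boundary, which means that $\{z\in G: v(z)|f(z)|\ge\e\}$ is compact for every $\e>0$. All Banach spaces are complex. A Banach space has the \emph{approximation property} if its identity operator can be approximated, uniformly on each compact set, by operators of finite rank. Complemented subspaces inherit this property.

The following two results describe the symmetric case. The first is due to Bierstedt, Bonet and Galbis \cite{BBG}, and the second to Lusky \cite{Lu}.

\begin{lettertheorem}\label{thA}
Let $G$ be balanced, let $v(e^{i\theta}z)=v(z)$ for all $z\in G$ and real $\theta$, and assume that $H^0_v(G)$ contains the polynomials. Then $H^0_v(G)$ has the bounded approximation property.
\end{lettertheorem}

\begin{lettertheorem}\label{thB}
Let $v$ be a radial weight on the unit disc $\D$ which decreases to zero as $|z|\to1$. Then $H^\infty_v(\D)$ is isomorphic to $\ell^\infty$ or to $H^\infty(\D)$.
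\end{lettertheorem}

Radial weights in several variables were studied by Lusky and Taskinen \cite{LuTa}. For arbitrary $G$ and $v$, Bonet and Wolf \cite{BW} proved that $H^0_v(G)$ is isomorphic to a closed subspace of $c_0$. This does not decide the approximation property, because $c_0$ has closed subspaces that fail it, see \cite{En,Da} and \cite[Theorem~2.d.6]{LT}. The approximation problem for weighted spaces of holomorphic functions asks whether $H^0_v(G)$ always has this property; we refer to \cite{BBG,Bi,Bo} for background. To the best of our knowledge it has remained open.

We call a domain $G\subset\C^d$ \emph{admissible} if $d\ge2$ and
$$
\Delta\times\{0\}\subset G\subset\Delta\times\C^{d-1},\qquad \Delta=\{\z\in\C:|\z|<R\},
$$
for some $0<R\le\infty$. The ball, the polydisc, $\C^d$ and all other complete Reinhardt domains in dimension $d\ge2$ are admissible. Our main result is the following.

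\begin{theorem}\label{th:main}
Let $G$ be an admissible domain, $v_1$ a weight on $G$, $Y$ a weak$^*$ closed subspace of $\ell^\infty$ and $\e>0$. Then there exist a weight $v\le v_1$ and bounded operators $J:Y\to H^\infty_v(G)$ and $P:H^\infty_v(G)\to Y$ such that:
\begin{itemize}
\item[\rm(i)] $PJ$ is the identity of $Y$ and $\nm{J}\,\nm{P}\le1+\e$;
\item[\rm(ii)] $J(Y\cap c_0)\subset H^0_v(G)$ and $P(H^0_v(G))\subset Y\cap c_0$.
\end{itemize}
\end{theorem}

Every closed subspace of $c_0$ has the form $Y\cap c_0$. So the restriction found by Bonet and Wolf is the only one on the complemented subspaces of the spaces $H^0_v(G)$.

\begin{theorem}\label{th:c0}
Let $G$ be an admissible domain and $X$ a Banach space. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ is isomorphic to a complemented subspace of $H^0_v(G)$ for some weight $v$;
\item[\rm(ii)] $X$ is isomorphic to a closed subspace of $H^0_v(G)$ for some weight $v$;
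\item[\rm(iii)] $X$ is isomorphic to a closed subspace of $c_0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{co:AP}
Let $G$ be an admissible domain. There is a weight $v$ such that $H^0_v(G)$ contains the polynomials and fails the approximation property. Moreover, the spaces $H^0_v(G)$ fall into uncountably many isomorphism classes.
\end{corollary}

Thus the symmetry assumption cannot be removed from Theorem~\ref{thA}, even for the ball of $\C^2$.

To state the result for $H^\infty_v(G)$, fix a sequence $(F_n)$ of finite-dimensional normed spaces in which each term is repeated infinitely often, and such that every finite-dimensional normed space is at Banach--Mazur distance at most $2$ from some $F_n$. The space $C_\infty=(\bigoplus_nF_n)_{\ell^\infty}$ is Johnson's universal dual space \cite{Jo}.

\begin{theorem}\label{th:universal}
Let $G$ be an admissible domain. There is a weight $v$ such that $H^\infty_v(G)$ is isomorphic to $C_\infty$. This space contains a complemented copy of the dual of every separable Banach space. It has neither the approximation property nor the Dunford--Pettis property.
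\end{theorem}

Both $\ell^\infty$ and $H^\infty(\D)$ have the Dunford--Pettis property, the latter by a theorem of Bourgain \cite{Bou}. Hence this space belongs to neither of the classes in Theorem~\ref{thB}.

The weight can be traded for one more variable. For a bounded domain $\Omega$, let $A(\Omega)=\Hol(\Omega)\cap C(\overline\Omega)$ with the supremum norm.

\begin{theorem}\label{th:unweighted}
For every closed subspace $X$ of $c_0$ there is a bounded pseudoconvex domain $\Omega\subset\C^3$ such that $A(\Omega)$ contains a complemented copy of $X$ and $H^\infty(\Omega)$ contains a complemented copy of $X^{**}$. In particular, $\Omega$ can be chosen so that $H^\infty(\Omega)$ is isomorphic to $C_\infty$ and both $A(\Omega)$ and $H^\infty(\Omega)$ fail the approximation property.
\end{theorem}

Milne \cite{Mi} obtained a uniform algebra without the approximation property by working on the dual ball of an infinite-dimensional space. We know of no earlier example of the form $A(\Omega)$ with $\Omega\subset\C^d$.

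The proof of Theorem~\ref{th:main} has some resemblance to the method of Moreno, Pel\'aez and Taskinen \cite[Section~3.2]{MPT}. They express the boundedness of a Bergman projection on a growth space as a bound for the integrals of its kernel against $1/v$. They then test this bound on one Taylor coefficient at a time, at a radius adapted to the degree. Here the projection is prescribed and the weight is the unknown. The projection is assembled from Taylor coefficients. Each coefficient is an average over a torus adapted to its monomial, and $v$ is chosen so that the integral of the kernel against $1/v$ is at most one.

Averages over tori alone would only produce copies of $c_0$ and $\ell^\infty$. The additional point is that a large value of $v$ on a finite subset of a torus forces an almost exact linear relation among four Taylor coefficients (Proposition~\ref{pr:realization}). With two variables these relations can be arranged in a planar array, and such an array can carry out Gaussian elimination. In this way it encodes any weak$^*$ closed subspace of $\ell^\infty$. The closest earlier construction that we know is that of Bonet and Taskinen \cite{BT}, who placed weighted sequence spaces as complemented subspaces in weighted inductive limits of spaces of holomorphic functions. The use of monomials each of which dominates on its own region is familiar from lacunary series and from Viro's patchworking.

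Our argument needs two variables. It does not decide the approximation problem for non-radial weights on planar domains, and it says nothing about the approximation property of $H^\infty(\D)$.

Section~\ref{sec2} contains the construction of weights and monomials, and Section~\ref{sec3} the realization of linear relations. Theorems~\ref{th:main}, \ref{th:c0} and~\ref{th:universal} and Corollary~\ref{co:AP} are proved in Section~\ref{sec4}, and Theorem~\ref{th:unweighted} in Section~\ref{sec5}.

As for notation, $\N=\{1,2,\dots\}$. The first two coordinates in $\C^d$ are $\z$ and $w$, and we identify $(\z,w)\in\C^2$ with $(\z,w,0,\dots,0)$. Vectors and arrays carry the supremum norm, and functionals on them carry the $\ell^1$ norm $\nm{\cdot}_1$. A family of subsets of $G$ is \emph{locally finite} if each compact subset of $G$ meets only finitely many of its members.

\section{Preliminary results on weights and monomials}\label{sec2}

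Throughout this section and the next one, $G$ is an admissible domain and $v_1$ is a weight on $G$. The first lemma produces a weight from a list of test sets.

\begin{lemma}\label{le:weight}
Let $Y$ be a Banach space and let $J:Y\to\Hol(G)$ be a linear map which sends the unit ball to a locally bounded family. Let $(K_l)_{l\in\N}$ be a locally finite sequence of nonempty compact subsets of $G$, let $0<a_l<\min_{K_l}v_1$, and put $p_l(f)=a_l\max_{K_l}|f|$. Assume that $p_l(Jy)\le C\nm{y}$ for all $l$ and $y$. Then for each $\e>0$ there is a weight $v\le v_1$ such that:
\begin{itemize}
\item[\rm(i)] $p_l(f)\le\nm{f}_v$ for all $l$ and $f$, and $p_l(f)\to0$ if $f\in H^0_v(G)$;
\item[\rm(ii)] $\nm{Jy}_v\le(C+\e)\nm{y}$ for all $y$, and $Jy\in H^0_v(G)$ if $p_l(Jy)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\{Jy:\nm{y}\le1\}$ is equicontinuous on compact sets. Therefore $m(z)=\sup_{\nm{y}\le1}|Jy(z)|$ is continuous, and there is a locally finite sequence of open sets $O_l\supset K_l$, relatively compact in $G$, such that $a_l<v_1$ on $O_l$ and
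\begin{equation}\label{eq:nbhd}
a_l\sup_{O_l}|Jy|\le p_l(Jy)+\e2^{-l}\nm{y},\qquad y\in Y.
\end{equation}
Take continuous functions $0\le\chi_l\le1$, supported in $O_l$ and equal to $1$ on $K_l$. Take also a weight $u\le1$ which vanishes at the boundary of $G$, and define
$$
v_0=\min\Big(v_1,\frac{\e u}{1+m}\Big),\qquad v=\max\Big(v_0,\ \max_l a_l\chi_l\Big).
$$
By local finiteness $v$ is a weight, and $v\le v_1$. Since $v\ge a_l$ on $K_l$, and the sets $K_l$ leave every compact subset of $G$, we get (i). We have $v_0|Jy|\le\e u\nm{y}$, which together with \eqref{eq:nbhd} gives the norm estimate in (ii). Finally, outside the relatively compact set $O_1\cup\dots\cup O_L$,
$$
v|Jy|\le\max\Big(\e u\nm{y},\ \sup_{l>L}p_l(Jy)+\e2^{-L}\nm{y}\Big),
$$
and the last assertion follows.
\end{proof}

The next lemma is a quantitative form of Liouville's theorem. For $p\in\Z$, let $\langle p\rangle$ be the distance from $p$ to $\{0,1\}$.

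\begin{lemma}\label{le:laurent}
Let $T>1$ and let $F(U,V)=\sum_{p,q\in\Z}F_{pq}U^pV^q$ be holomorphic near $\{T^{-1}\le|U|,|V|\le T\}$. Assume that
$$
|F(U,V)|\le\max(1,|U|)\max(1,|V|)\quad\text{whenever } |U|,|V|\in\{T^{-1},T\}.
$$
Then $|F_{pq}|\le T^{-\langle p\rangle-\langle q\rangle}$. Consequently, for $T^{-1}<|U|,|V|<T$,
$$
\Big|F(U,V)-\sum_{p,q\in\{0,1\}}F_{pq}U^pV^q\Big|\le E(T,U,V),
$$
where
$$
E(T,U,V)=\sum_{(p,q)\in\Z^2\setminus\{0,1\}^2}T^{-\langle p\rangle-\langle q\rangle}|U|^p|V|^q .
$$
For fixed $U,V\ne0$ we have $E(T,U,V)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Apply Cauchy's estimate with $|U|=T^{-1}$ if $p\le0$ and with $|U|=T$ if $p\ge1$, and choose $|V|$ in the same way according to $q$. The last assertion follows by dominated convergence.
\end{proof}

We say that an infinite set $S\subset\N\times\N$ is \emph{thin} if each row $\{i:(k,i)\in S\}$ and each column $\{k:(k,i)\in S\}$ is finite. The \emph{block} of $\s=(k,i)$ is
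$$
\square_\s=\{(k+p,i+q):p,q\in\{0,1\}\}.
$$
By a \emph{monomial} we mean a function $c\z^aw^b$ with $c\ne0$ and exponent $(a,b)\in\Z^2$. Given monomials $\varphi_k$ and $\psi_i$, $k,i\in\N$, we write
$$
e_{k,i}=\varphi_k\psi_i,\qquad U_k=\varphi_{k+1}/\varphi_k,\qquad V_i=\psi_{i+1}/\psi_i .
$$
Thus
\begin{equation}\label{eq:block}
e_{k+p,i+q}=e_{k,i}U_k^pV_i^q,\qquad p,q\in\{0,1\}.
\end{equation}

\begin{lemma}\label{le:monomials}
Let $S$ be thin, and let $T_\s>1$, $0<\eta_\s<1$ and $C_\s>0$ be given for each $\s\in S$. Then there are monomials $\varphi_k$, $\psi_i$ such that, with
$$
\Gamma_\s=\{(\z,w):\z w\ne0,\ T_\s^{-1}\le|U_k|,|V_i|\le T_\s\},\qquad \s=(k,i)\in S,
$$
the following statements hold:
\begin{itemize}
\item[\rm(i)] the $e_\s$, $\s\in S$, are polynomials with pairwise distinct exponents, and $\sum_{\s\in S}|e_\s|$ converges locally uniformly on $\Delta\times\C$;
\item[\rm(ii)] the exponents of $U_k$ and $V_i$ are linearly independent for all $k$ and $i$;
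\item[\rm(iii)] each $\Gamma_\s$ lies in a closed bidisc of $\C^2$ which is centred at the origin and contained in $G$, and $(\Gamma_\s)_{\s\in S}$ is locally finite;
\item[\rm(iv)] on $\Gamma_\s$ we have
$$
v_1|e_\s|>C_\s\qquad\text{and}\qquad\sum_{\s'\in S\setminus\square_\s}|e_{\s'}|\le\eta_\s|e_\s| .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Fix radii $0<r_k^-<r_k<r_k^+<r_{k+1}^-$ tending to $R$. Since $\Delta\times\{0\}\subset G$ and the columns of $S$ are finite, there are radii $1>t_i^+>t_i>t_i^->t_{i+1}^+>0$ such that
\begin{equation}\label{eq:bidisc}
\{|\z|\le r_k^+,\ |w|\le t_i^+\}\subset G,\qquad (k,i)\in S.
\end{equation}
Put $A_k=\{r_k^-\le|\z|\le r_k^+\}$ and $B_i=\{t_i^-\le|w|\le t_i^+\}$.

We first choose the $\psi_i$. Take $\Theta_i\ge2$ such that $\Theta_i\ge16T_\s^2/\eta_\s$ for the finitely many $\s\in S$ in the columns $i-1$, $i$ and $i+1$. Let $\psi_1=1$ and $V_i=(t_i/w)^{N_i}$, where $N_i\in\N$ is so large that
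$$
|V_i|\ge\Theta_i\ \text{ if }0<|w|\le t_i^-,\qquad |V_i|\le\Theta_i^{-1}\ \text{ if }|w|\ge t_i^+ .
$$
Let $\s=(k,i)\in S$. The condition $T_\s^{-1}\le|V_i|\le T_\s$ forces $w\in B_i$. Summing geometric series, we then obtain
\begin{equation}\label{eq:columns}
\sum_{l\ne i,i+1}|\psi_l|\le\frac{2|\psi_i|}{\Theta_{i-1}}+\frac{2|\psi_{i+1}|}{\Theta_{i+1}}\le\frac{\eta_\s}{4T_\s}|\psi_i|,
\end{equation}
where the term with $\Theta_{i-1}$ is absent if $i=1$.

We now choose the $\varphi_k$. Since the rows of $S$ are finite, there are integers $b_k\ge0$ such that $w^{b_k}\psi_i$ is a polynomial whenever $(k,i)\in S$. Let
$$
\varphi_1=\gamma w^{b_1},\qquad U_k=(\z/r_k)^{M_k}w^{b_{k+1}-b_k},
$$
with $\gamma>0$ and $M_k\in\N$ to be determined, and put $\Sigma_k=\sum_{i:(k,i)\in S}|e_{k,i}|$. The functions $\Sigma_1,\dots,\Sigma_{k-1}$ do not depend on $M_{k-1}$. For $(k,i)\in S$ and $k\ge2$, the function $e_{k,i}$ is $(\z/r_{k-1})^{M_{k-1}}$ times a monomial with nonnegative exponents which does not depend on $M_{k-1}$. Hence we may choose $M_1,M_2,\dots$ successively, with $M_{k-1}$ so large that:
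\begin{itemize}
\item[(a)] if $\s=(k,i)\in S$, then on $A_k\times B_i$
$$
v_1|e_\s|>C_\s,\qquad \eta_\s|e_\s|\ge2(1+\Sigma_1+\dots+\Sigma_{k-1});
$$
\item[(b)] $\Sigma_k\le2^{-k}$ for $|\z|\le r_{k-1}^-$ and $|w|\le k$;
\item[(c)] if $\s=(k-1,i)\in S$, $w\in B_i$ and $T_\s^{-1}\le|U_{k-1}|\le T_\s$, then $\z\in A_{k-1}$.
\end{itemize}
For $k=1$ only (a) is required, and it is arranged at the outset by taking $\gamma$ large.

Different rows have different exponents in $\z$, and within a row the exponents in $w$ are different. Together with (b) this gives (i). Statement (ii) is clear. By (c) we have $\Gamma_\s\subset A_k\times B_i$. So (iii) follows from \eqref{eq:bidisc}, because the rows are finite and $|\z|$ stays away from $R$ on compact subsets of $G$.

The first inequality in (iv) is contained in (a). On $\Gamma_\s$ we have $|\varphi_k|+|\varphi_{k+1}|\le2T_\s|\varphi_k|$. By \eqref{eq:columns}, the terms of rows $k$ and $k+1$ outside $\square_\s$ thus contribute at most $\eta_\s|e_\s|/2$ to the sum in (iv). By (b), the rows $j\ge k+2$ contribute at most $1$. By (a), all the rows other than $k$ and $k+1$ therefore contribute at most $\eta_\s|e_\s|/2$.
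\end{proof}

\section{Preliminary results on linear relations among Taylor coefficients}\label{sec3}

\subsection{Elementary relations}\label{sec3.1}

Let $S$ be thin. An \emph{elementary relation at} $\s=(k,i)\in S$ is a functional of the form
$$
\rho(a)=\sum_{p,q\in\{0,1\}}\alpha_p\beta_q\,a_{k+p,i+q},\qquad a\in\ell^\infty(S),
$$
where $\alpha_p,\beta_q\in\C$ and $\alpha_p\beta_q=0$ whenever $(k+p,i+q)\notin S$. An example is $a_{k+1,i}-a_{k,i}$, if both positions belong to $S$.

We call a square matrix of size at least $2$ \emph{elementary} if it acts on some pair of adjacent coordinates by an invertible diagonalizable $2\times2$ matrix, and multiplies each remaining coordinate by a nonzero scalar. Nonzero multiples of elementary matrices are elementary.

\begin{lemma}\label{le:gauss}
The following statements hold:
\begin{itemize}
\item[\rm(i)] every invertible matrix of size at least $2$ is a product of elementary matrices;
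\item[\rm(ii)] if rows $k$ and $k+1$ of $S$ are the same interval of integers and $L$ is an elementary matrix of the corresponding size, then the equation $a_{k+1,\cdot}=La_{k,\cdot}$ is equivalent to the vanishing of finitely many elementary relations at points of row $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By Gaussian elimination, the general linear group is generated by the invertible diagonal matrices, the transpositions of adjacent coordinates, and the shears on adjacent coordinates. The first two kinds are elementary, and
$$
\begin{pmatrix}1&c\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\begin{pmatrix}1&c\\0&-1\end{pmatrix}
$$
is a product of two diagonalizable matrices.

(ii). There is a basis of linear forms $\beta$, each involving one coordinate or two adjacent ones, such that $\beta\circ L=\lambda_\beta\beta$ with $\lambda_\beta\in\C$. The equation is equivalent to the system $\beta(a_{k+1,\cdot})-\lambda_\beta\beta(a_{k,\cdot})=0$, whose left-hand sides are elementary relations.
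\end{proof}

\subsection{Realization of elementary relations in growth spaces}\label{sec3.2}

The next result contains all the complex analysis needed for Theorem~\ref{th:main}. It is essential that the tolerances $\e_\rho$ can be prescribed arbitrarily.

\begin{proposition}\label{pr:realization}
Let $S$ be thin and let $\RR$ be a family of elementary relations, finitely many at each point of $S$. Let $Y$ be a Banach space and let $s:Y\to\ell^\infty(S)$ be an operator with $\nm{s}\le1$ and $\rho\circ s=0$ for all $\rho\in\RR$. Let $0<\e\le1$, and let $\e_\rho>0$ be given for each $\rho\in\RR$. Then there exist a weight $v\le v_1$ and operators $J:Y\to H^\infty_v(G)$ and $Q:H^\infty_v(G)\to\ell^\infty(S)$ such that:
\begin{itemize}
\item[\rm(i)] $QJ=s$, $\nm{J}\le1+\e$ and $\nm{Q}\le1$;
\item[\rm(ii)] $|\rho(Qf)|\le\e_\rho\nm{f}_v$ for all $\rho\in\RR$ and $f\in H^\infty_v(G)$;
\item[\rm(iii)] $Q(H^0_v(G))\subset c_0(S)$, and $Jy\in H^0_v(G)$ whenever $s(y)\in c_0(S)$.
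\end{itemize}
\end{proposition}

\begin{proof}
We put $s_\s(y)=0$ for $\s\notin S$, and we fix $(\tau_\s)\in c_0(S)$ with $0<\tau_\s\le\e/5$.

\emph{Choice of the parameters.} Regard each $\rho\in\RR$ at $\s=(k,i)$ as a functional on the four entries of $\square_\s$. Perturbing the numbers $\alpha_p$ and $\beta_q$ so that none of them vanishes, we find $\kappa_\rho,U_\rho,V_\rho\ne0$ such that
\begin{equation}\label{eq:perturb}
\rho'(a)=\kappa_\rho\sum_{p,q\in\{0,1\}}U_\rho^pV_\rho^q\,a_{k+p,i+q}
\qquad\text{satisfies}\qquad\nm{\rho'-\rho}_1\le\tau_\s\e_\rho .
\end{equation}
By Lemma~\ref{le:laurent} we can choose $T_\s\ge1/\tau_\s$, $0<\eta_\s\le\tau_\s$ and $C_\s\ge1$ such that, for the finitely many $\rho\in\RR$ at $\s$,
\begin{equation}\label{eq:parameters}
\begin{gathered}
T_\s^{-1}<|U_\rho|,|V_\rho|<T_\s,\qquad |\kappa_\rho|\,E(T_\s,U_\rho,V_\rho)\le\tau_\s\e_\rho,\\
|\kappa_\rho|\,\eta_\s\le\tau_\s\e_\rho,\qquad C_\s\ge2|\kappa_\rho|/\e_\rho .
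\end{gathered}
\end{equation}
Apply Lemma~\ref{le:monomials} with these numbers, and define
$$
Jy=\sum_{\s\in S}s_\s(y)\,e_\s .
$$
This function depends only on $(\z,w)$ and is holomorphic on $\Delta\times\C^{d-1}\supset G$. The image of the unit ball of $Y$ is locally bounded.

For $f\in\Hol(G)$ and $\s\in S$, let $c_\s(f)$ be the number such that $c_\s(f)e_\s$ is a term of the Taylor series of $f(\z,w)$ at the origin. Put $Qf=(c_\s(f))_{\s\in S}$. Then $QJ=s$.

\emph{Choice of the weight.} To each $\s=(k,i)\in S$ we attach the following compact subsets of $\Gamma_\s$ and seminorms.
\begin{itemize}
\item The four tori $K$ on which $|U_k|$ and $|V_i|$ take prescribed values in $\{T_\s^{-1},T_\s\}$, with
$$
p_K(f)=\max_K\frac{|f|}{|e_\s|\max(1,|U_k|)\max(1,|V_i|)} .
$$
\item For each $\rho\in\RR$ at $\s$, the finite set $K_\rho=\{U_k=U_\rho,\ V_i=V_\rho\}$, with
$$
p_\rho(f)=\frac{2|\kappa_\rho|}{\e_\rho}\max_{K_\rho}\frac{|f|}{|e_\s|} .
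$$
\end{itemize}
By Lemma~\ref{le:monomials}(ii), $|\z|$ and $|w|$ are constant on each of these sets. So each seminorm is a constant times the maximum of $|f|$ on its set. By Lemma~\ref{le:monomials}(iv) and the choice of $C_\s$, the constant is smaller than the minimum of $v_1$ there. The sets form a locally finite family.

By \eqref{eq:block} and Lemma~\ref{le:monomials}(iv),
\begin{equation}\label{eq:local}
\Big|\frac{Jy}{e_\s}-\sum_{p,q\in\{0,1\}}s_{k+p,i+q}(y)\,U_k^pV_i^q\Big|\le\eta_\s\nm{y}\qquad\text{on }\Gamma_\s .
\end{equation}
On each of the four tori, one of the numbers $1$, $|U_k|$, $|V_i|$, $|U_kV_i|$ equals $\max(1,|U_k|)\max(1,|V_i|)$, and the other three are smaller by a factor of at least $T_\s$. Therefore
$$
p_K(Jy)\le\max_{\s'\in\square_\s}|s_{\s'}(y)|+4\tau_\s\nm{y}.
$$
Since $\rho(s(y))=0$, the estimates \eqref{eq:perturb}, \eqref{eq:parameters} and \eqref{eq:local} give
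$$
p_\rho(Jy)\le\frac2{\e_\rho}\Big(|\rho'(s(y))|+|\kappa_\rho|\eta_\s\nm{y}\Big)\le4\tau_\s\nm{y}.
$$
Thus all the seminorms of $Jy$ are at most $(1+4\e/5)\nm{y}$, and they tend to zero if $s(y)\in c_0(S)$. Lemma~\ref{le:weight}, applied with $\e/5$, yields a weight $v\le v_1$ such that $\nm{J}\le1+\e$, such that $Jy\in H^0_v(G)$ whenever $s(y)\in c_0(S)$, and such that all the seminorms are dominated by $\nm{\cdot}_v$.

\emph{Estimates for $Q$.} Let $\nm{f}_v\le1$ and $\s=(k,i)\in S$. By Lemma~\ref{le:monomials}(iii), the Taylor series of $f(\z,w)$ converges absolutely near $\Gamma_\s$. Hence $c_\s(f)$ is the mean of $f/e_\s$ over the torus $K=\{|U_k|=|V_i|=T_\s^{-1}\}$, and
$$
|c_\s(f)|\le p_K(f)\le1 .
$$
This proves that $\nm{Q}\le1$. By Lemma~\ref{le:weight}(i), it also proves that $Q(H^0_v(G))\subset c_0(S)$.

It remains to check (ii). The fibres of the map $(U_k,V_i)$ of $(\C\setminus\{0\})^2$ onto itself are the cosets of a finite subgroup. Let $F(U,V)$ be the mean of $f/e_\s$ over the fibre above $(U,V)$. Taking this mean preserves the constant multiples of $U_k^pV_i^q$, $p,q\in\Z$, and annihilates all other monomials. So $F=\sum F_{pq}U^pV^q$ is holomorphic near $\{T_\s^{-1}\le|U|,|V|\le T_\s\}$, and \eqref{eq:block} shows that
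$$
F_{pq}=c_{k+p,i+q}(f)\qquad\text{if }p,q\in\{0,1\}\text{ and }(k+p,i+q)\in S.
$$
Since $p_K(f)\le1$ for the four tori, $F$ satisfies the hypothesis of Lemma~\ref{le:laurent} with $T=T_\s$. In particular, the array $\mathbf F=(F_{pq})_{p,q\in\{0,1\}}$, placed on $\square_\s$, has norm at most one.

Let $\rho\in\RR$ be a relation at $\s$. It involves only positions in $S$, so $\rho(Qf)=\rho(\mathbf F)$. The inequality $p_\rho(f)\le1$ gives $|\kappa_\rho F(U_\rho,V_\rho)|\le\e_\rho/2$. By \eqref{eq:perturb}, Lemma~\ref{le:laurent} and \eqref{eq:parameters},
$$
|\rho(Qf)|\le|\rho'(\mathbf F)|+\tau_\s\e_\rho\le|\kappa_\rho F(U_\rho,V_\rho)|+2\tau_\s\e_\rho\le\e_\rho .
$$
This is (ii).
\end{proof}

\section{Complemented subspaces of growth spaces}\label{sec4}

\subsection{Construction of the projection}\label{sec4.1}

We will build an array whose rows store the coordinates $y_1,y_2,\dots$ of a vector, read in one at a time, and compute truncations of the functionals that define $Y$. The rows move to the right as they grow, which keeps the columns finite.

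\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\e\le1/2$. It is enough to obtain $\nm{J}\le1+\e$ and $\nm{P}\le1+5\e$.

\emph{Step 1: equations for $Y$.} Since $Y$ is weak$^*$ closed, it is the annihilator of a closed subspace $Z$ of $\ell^1$. Take a linearly independent sequence $(z_j)$ with dense span in $Z$; it may be finite or empty. Following Markushevich's procedure, define inductively
$$
x_j^*=z_j-\sum_{l<j}z_j(g_l)\,x_l^*,
$$
and choose $g_j\in c_0$ with $x_j^*(g_j)=1$ and $x_l^*(g_j)=0$ for $l<j$. This is possible because $x_1^*,\dots,x_j^*$ are linearly independent functionals on $c_0$. Then
\begin{equation}\label{eq:biorth}
x_j^*(g_l)=\delta_{jl},\qquad Y=\{y\in\ell^\infty:x_j^*(y)=0\text{ for all }j\}.
\end{equation}
Choose $\e_j>0$ with $\sum_j\e_j\nm{g_j}\le\e$. Next choose $n_1<n_2<\cdots$ and functionals $\theta_{n_j}\in\ell^1$, supported on $\{1,\dots,n_j\}$, such that
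\begin{equation}\label{eq:theta}
\nm{x_j^*-\e_j\theta_{n_j}}_1\le2^{-j}\e_j .
\end{equation}
For all other $n$ put $\theta_n=0$. Each $\theta_n$ may be regarded as a functional on $\C^n$. By \eqref{eq:biorth} and \eqref{eq:theta},
\begin{equation}\label{eq:thetaY}
|\theta_{n_j}(y)|\le2^{-j}\nm{y},\qquad y\in Y.
\end{equation}

\emph{Step 2: the array.} For $n\in\N$, define an invertible linear map $\Lambda_n$ of $\C^{n+1}$ by
$$
\Lambda_n\Big(\frac{x_1}n,\dots,\frac{x_{n-1}}n,\ t,\ x_n\Big)=\Big(t+\theta_n(x),\ \frac{x_1}{n+1},\dots,\frac{x_n}{n+1}\Big),
$$
where $x\in\C^n$ and $t\in\C$. By Lemma~\ref{le:gauss}(i), $\Lambda_n=L_{n,m_n}\cdots L_{n,1}$ with elementary factors and $m_n\ge1$. Multiplying the factors by scalars whose product is one, we may assume that
\begin{equation}\label{eq:partial}
\nm{L_{n,j}\cdots L_{n,1}}\le1/n,\qquad 1\le j<m_n .
\end{equation}

The set $S$ is made of stages $n=1,2,\dots$, placed one after another. Stage $n$ consists of $m_n+1$ consecutive rows, each equal to $\{n,\dots,2n\}$. Column $i$ meets only stages $n\le i$, so $S$ is thin.

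For $y\in Y$ we define $s(y)$ as follows. The first row of stage $n$ is
$$
\Big(\frac{y_1}n,\dots,\frac{y_{n-1}}n,\ 0,\ y_n\Big),
$$
and the next $m_n$ rows are obtained by applying $L_{n,1},\dots,L_{n,m_n}$ in turn. So the last row of stage $n$ is
$$
\Big(\theta_n(y),\ \frac{y_1}{n+1},\dots,\frac{y_n}{n+1}\Big).
$$
By \eqref{eq:partial}, the entries of stage $n$ have modulus at most
$$
\max\big(|y_n|,\ \nm{y}/n,\ |\theta_n(y)|\big).
$$
In view of \eqref{eq:thetaY}, this shows that $\nm{s}\le1$ and $s(Y\cap c_0)\subset c_0(S)$.

Let $\RR_n$ be the finite family consisting of:
\begin{itemize}
\item the elementary relations of Lemma~\ref{le:gauss}(ii) which express that consecutive rows of stage $n$ are related by $L_{n,1},\dots,L_{n,m_n}$;
\item if $n\ge2$, the relations $a_{k+1,i}-a_{k,i}$, $n\le i\le2n-2$, where $k$ is the last row of stage $n-1$.
\end{itemize}
All of them annihilate $s(Y)$. For the second kind, both entries of $s(y)$ equal $y_{i-n+1}/n$. Put $\RR=\bigcup_n\RR_n$.

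\emph{Step 3: the tolerances.} For an arbitrary $a\in\ell^\infty(S)$, let $t_n$ and $\xi_n$ be the last two entries of the first row of stage $n$, in this order. Write the last row of stage $n$ as
$$
\Big(t_n',\ \frac{y^{(n)}}{n+1}\Big),\qquad y^{(n)}\in\C^n,
$$
and let $y^{(0)}$ be the empty vector. All these quantities depend linearly on $a$.

If every relation in $\RR_n$ vanishes at $a$, then the first row of stage $n$ is $(y^{(n-1)}/n,t_n,\xi_n)$, and the last row is its image under $\Lambda_n$. In that case
$$
y^{(n)}-(y^{(n-1)},\xi_n)=0\qquad\text{and}\qquad\theta_n(y^{(n)})-(t_n'-t_n)=0 .
$$
Hence the components of these two expressions, as functionals of $a$, are linear combinations of the members of the finite family $\RR_n$. Put
$$
\delta_n=\frac{\e2^{-n}}{1+\max_{m\le n}\nm{\theta_m}_1}.
$$
We can then choose $\e_\rho>0$, $\rho\in\RR_n$, so small that the inequalities $|\rho(a)|\le\e_\rho$, $\rho\in\RR_n$, imply
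\begin{equation}\label{eq:drift}
\nm{y^{(n)}-(y^{(n-1)},\xi_n)}\le\delta_n,\qquad|\theta_n(y^{(n)})-(t_n'-t_n)|\le\delta_n .
\end{equation}
Apply Proposition~\ref{pr:realization} with these data, and let $v$, $J$ and $Q$ be the result. Then $\nm{J}\le1+\e$ and $J(Y\cap c_0)\subset H^0_v(G)$.

\emph{Step 4: the projection.} Let $\nm{f}_v\le1$ and $a=Qf$. Then $\nm{a}\le1$, and \eqref{eq:drift} holds for all $n$. Therefore the limits $y_j^\infty=\lim_{n\to\infty}y_j^{(n)}$ exist, and
\begin{equation}\label{eq:limit}
|y_j^\infty-\xi_j|\le\sum_{m\ge j}\delta_m,\qquad|y_j^\infty-y_j^{(n)}|\le\sum_{m>n}\delta_m,\quad n\ge j.
\end{equation}
By homogeneity, $P_0f=y^\infty$ defines a linear operator $P_0:H^\infty_v(G)\to\ell^\infty$. The first inequality in \eqref{eq:limit} gives $\nm{P_0}\le1+\e$. It also gives $P_0(H^0_v(G))\subset c_0$, because $\xi_j\to0$ when $Qf\in c_0(S)$. If $a=s(y)$, then $y^{(n)}=(y_1,\dots,y_n)$. Hence $P_0Jy=y$ for all $y\in Y$.

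Still assuming that $\nm{f}_v\le1$, we get from \eqref{eq:drift} and \eqref{eq:limit}
$$
|\theta_n(P_0f)|\le|t_n|+|t_n'|+\delta_n+\nm{\theta_n}_1\sum_{m>n}\delta_m\le3 .
$$
By \eqref{eq:theta},
$$
|x_j^*(P_0f)|\le3\e_j+2^{-j}\e_j(1+\e)\le4\e_j .
$$
Consequently the series in
$$
Pf=P_0f-\sum_jx_j^*(P_0f)\,g_j
$$
converges absolutely in $c_0$, and $\nm{P}\le1+5\e$. By \eqref{eq:biorth} we have $x_l^*(Pf)=0$ for all $l$, that is, $Pf\in Y$. If $f\in H^0_v(G)$, then $Pf\in Y\cap c_0$. Finally, for $y\in Y$ we have $P_0Jy=y$ and $x_j^*(y)=0$ for all $j$, so $PJy=y$.
\end{proof}

\subsection{The spaces $H^0_v(G)$}\label{sec4.2}

Let $X$ be a closed subspace of $c_0$. Its weak$^*$ closure $Y=X^{\perp\perp}$ in $\ell^\infty$ is isometric to $X^{**}$, and $Y\cap c_0=X$ by the Hahn--Banach theorem. So Theorem~\ref{th:main} gives a weight $v\le v_1$ for which $JP$ is a bounded projection of $H^\infty_v(G)$ onto a copy of $X^{**}$, and restricts to a projection of $H^0_v(G)$ onto a copy of $X$.

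\begin{proof}[Proof of Theorem~\ref{th:c0}]
We have just shown that (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is the theorem of Bonet and Wolf \cite{BW} quoted in Section~\ref{sec1}.
\end{proof}

For the corollary we need a result of Johnson and Szankowski \cite{JS}.

\begin{lettertheorem}\label{thC}
If a Banach space contains a complemented copy of every closed subspace of $c_0$, then its dual is not separable.
\end{lettertheorem}

The complex case follows from the real one, since a real space is complemented in its complexification.

\begin{proof}[Proof of Corollary~\ref{co:AP}]
Let $X\subset c_0$ be a closed subspace without the approximation property. Choose $v_1$ so small that $H^0_{v_1}(G)$ contains the polynomials, and let $v\le v_1$ be the weight obtained above. Then $H^0_v(G)$ contains the polynomials and a complemented copy of $X$, so it fails the approximation property.

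Suppose that each $H^0_v(G)$ is isomorphic to a member of a countable family $(X_m)$ of such spaces. Every $X_m$ embeds in $c_0$, so $(\bigoplus_mX_m)_{c_0}$ has separable dual. By Theorem~\ref{th:c0}, this sum contains a complemented copy of every closed subspace of $c_0$. This contradicts Theorem~\ref{thC}.
\end{proof}

\subsection{The spaces $H^\infty_v(G)$}\label{sec4.3}

The following result is due to Johnson \cite{Jo}.

\begin{lettertheorem}\label{thD}
The dual of every separable Banach space is isomorphic to a complemented subspace of $C_\infty$.
\end{lettertheorem}

We recall the reason, which does not depend on the scalar field. Let $X_1\subset X_2\subset\cdots$ be finite-dimensional subspaces with dense union in $X$. Restriction embeds $X^*$ in $(\bigoplus_nX_n^*)_{\ell^\infty}$, and the pointwise limit along a free ultrafilter is a left inverse. By the choice of $(F_n)$, this sum is isomorphic to a complemented subspace of $C_\infty$.

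The space $C_\infty$ is isometric to the $\ell^\infty$-sum of countably many copies of itself. Theorem~\ref{thD} and Pe{\l}czy\'nski's decomposition method \cite[Section~2.a]{LT} therefore give the next statement.

\begin{lemma}\label{le:decomposition}
If the dual of a separable Banach space contains a complemented copy of $C_\infty$, then it is isomorphic to $C_\infty$.
\end{lemma}

For any domain $G$ and any weight $v$, the map $f\mapsto vf$ identifies $H^\infty_v(G)$ with a weak$^*$ closed subspace of $L^\infty(G)$. Hence $H^\infty_v(G)$ is the dual of a separable space.

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Each $F_n$ embeds with distortion at most $2$ in a finite-dimensional $\ell^\infty$ space. So $C_0=(\bigoplus_nF_n)_{c_0}$ is isomorphic to a closed subspace of $c_0$, and $C_0^{**}=C_\infty$. By Section~\ref{sec4.2}, there is a weight $v$ such that $H^\infty_v(G)$ contains a complemented copy of $C_\infty$. By Lemma~\ref{le:decomposition}, the two spaces are isomorphic.

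By Theorem~\ref{thD}, $C_\infty$ contains a complemented copy of $\ell^2$, so it fails the Dunford--Pettis property. If $X\subset c_0$ fails the approximation property, then so does $X^*$ \cite[Theorem~1.e.7]{LT}, and $X^*$ is also isomorphic to a complemented subspace of $C_\infty$.
\end{proof}

\section{Unweighted spaces on Hartogs domains}\label{sec5}

\subsection{Plurisubharmonic weights}\label{sec5.1}

Let $\B$ be the unit ball of $\C^2$, and let $v$ be a weight with $v(z)\le1-|z|$. Its associated weight $\widetilde v$, in the sense of \cite{BBT}, is given by
$$
\frac1{\widetilde v(z)}=\sup\{|f(z)|:f\in H^\infty_v(\B),\ \nm{f}_v\le1\}.
$$

\begin{lemma}\label{le:associated}
The function $\widetilde v$ is a weight, $v\le\widetilde v\le1$, $-\log\widetilde v$ is plurisubharmonic, and $\widetilde v(z)\to0$ as $|z|\to1$. Moreover, $H^\infty_{\widetilde v}(\B)=H^\infty_v(\B)$ and $H^0_{\widetilde v}(\B)=H^0_v(\B)$ isometrically.
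\end{lemma}

\begin{proof}
The unit ball of $H^\infty_v(\B)$ is equicontinuous on compact sets and contains the constant $1$. So $1/\widetilde v$ is continuous and $1\le1/\widetilde v\le1/v$. The function $-\log\widetilde v$ is a continuous supremum of plurisubharmonic functions, hence it is plurisubharmonic. The equality of the norms and the inclusion $H^0_{\widetilde v}(\B)\subset H^0_v(\B)$ follow from the definition and from $v\le\widetilde v$.

Let $f\in H^0_v(\B)$ with $\nm{f}_v\le1$, and let $C>1$. Choose $r<1$ such that $v|f|\le1/C$ for $|z|>r$, and then $M\in\N$ such that $Cr^M\le1$. For $a\in\B\setminus\{0\}$, the function $z\mapsto C\langle z,a/|a|\rangle^Mf(z)$ has norm at most one in $H^\infty_v(\B)$. Evaluating it at $a$ gives
$$
C|a|^M\,\widetilde v(a)|f(a)|\le1 .
$$
Thus $\limsup_{|a|\to1}\widetilde v(a)|f(a)|\le1/C$ for every $C>1$, and $f\in H^0_{\widetilde v}(\B)$. Taking $f=1$ shows that $\widetilde v$ tends to zero.
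\end{proof}

In particular, the weight on $\B$ for which $H^0_v(\B)$ fails the approximation property can be taken of the form $e^{-u}$, with $u$ a continuous plurisubharmonic exhaustion function.

\subsection{The spaces $A(\Omega)$ and $H^\infty(\Omega)$}\label{sec5.2}

The passage from a weight to a Hartogs domain is a classical device, used for instance by Sibony \cite{Si}.

\begin{proof}[Proof of Theorem~\ref{th:unweighted}]
By Section~\ref{sec4.2}, there is a weight $v\le1-|z|$ on $\B$ such that $H^0_v(\B)$ contains a complemented copy of $X$ and $H^\infty_v(\B)$ contains a complemented copy of $X^{**}$. Put
$$
\Omega=\{(z,t)\in\B\times\C:|t|<\widetilde v(z)\}.
$$
By Lemma~\ref{le:associated}, $\Omega$ is a bounded pseudoconvex domain, and
$$
\overline\Omega=\{(z,t)\in\B\times\C:|t|\le\widetilde v(z)\}\cup(\partial\B\times\{0\}).
$$
The map $If(z,t)=tf(z)$ is an isometry of $H^\infty_{\widetilde v}(\B)$ into $H^\infty(\Omega)$. By Cauchy's estimate, $DF(z)=\partial_tF(z,0)$ defines a contraction of $H^\infty(\Omega)$ into $H^\infty_{\widetilde v}(\B)$, and $DI$ is the identity.

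If $f\in H^0_{\widetilde v}(\B)$, then $If$ extends continuously to $\overline\Omega$, with the value zero on $\partial\B\times\{0\}$. Conversely, if $F\in A(\Omega)$, then uniform continuity gives
$$
\widetilde v(z)|DF(z)|\le\sup_{|t|<\widetilde v(z)}|F(z,t)-F(z,0)|\to0,\qquad|z|\to1 .
$$
So $H^0_v(\B)=H^0_{\widetilde v}(\B)$ is isometric to a complemented subspace of $A(\Omega)$, and $H^\infty_v(\B)=H^\infty_{\widetilde v}(\B)$ is isometric to a complemented subspace of $H^\infty(\Omega)$. This proves the first assertion.

For the second one, let $X\subset c_0$ be isomorphic to the direct sum of $C_0$ and a closed subspace of $c_0$ without the approximation property. Then $A(\Omega)$ fails the approximation property. The space $H^\infty(\Omega)$ is the dual of a separable space and contains a complemented copy of $C_0^{**}=C_\infty$. By Lemma~\ref{le:decomposition} it is isomorphic to $C_\infty$, which fails the approximation property by Theorem~\ref{th:universal}.
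\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} K.~D.~Bierstedt, A survey of some results and open problems in weighted inductive limits and projective description for spaces of holomorphic functions, Bull. Soc. Roy. Sci. Li\`ege 70 (2001), 167--182.

\bibitem{BBG} K.~D.~Bierstedt, J.~Bonet and A.~Galbis, Weighted spaces of holomorphic functions on balanced domains, Michigan Math. J. 40 (1993), 271--297.

\bibitem{BBT} K.~D.~Bierstedt, J.~Bonet and J.~Taskinen, Associated weights and spaces of holomorphic functions, Studia Math. 127 (1998), 137--168.

\bibitem{Bo} J.~Bonet, Weighted Banach spaces of analytic functions with sup-norms and operators between them: a survey, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM 116 (2022), Paper No. 184.

\bibitem{BT} J.~Bonet and J.~Taskinen, The subspace problem for weighted inductive limits of spaces of holomorphic functions, Michigan Math. J. 42 (1995), 259--268.

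\bibitem{BW} J.~Bonet and E.~Wolf, A note on weighted Banach spaces of holomorphic functions, Arch. Math. (Basel) 81 (2003), 650--654.

\bibitem{Bou} J.~Bourgain, New Banach space properties of the disc algebra and $H^\infty$, Acta Math. 152 (1984), 1--48.

\bibitem{Da} A.~M.~Davie, The approximation problem for Banach spaces, Bull. London Math. Soc. 5 (1973), 261--266.

\bibitem{En} P.~Enflo, A counterexample to the approximation problem in Banach spaces, Acta Math. 130 (1973), 309--317.

\bibitem{Jo} W.~B.~Johnson, A complementably universal conjugate Banach space and its relation to the approximation problem, Israel J. Math. 13 (1972), 301--310.

\bibitem{JS} W.~B.~Johnson and A.~Szankowski, Complementably universal Banach spaces, II, J. Funct. Anal. 257 (2009), 3395--3408.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, Classical Banach spaces I, Springer, 1977.

\bibitem{Lu} W.~Lusky, On the isomorphism classes of weighted spaces of harmonic and holomorphic functions, Studia Math. 175 (2006), 19--45.

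\bibitem{LuTa} W.~Lusky and J.~Taskinen, On weighted spaces of holomorphic functions of several variables, Israel J. Math. 176 (2010), 381--399.

\bibitem{Mi} H.~Milne, Banach space properties of uniform algebras, Bull. London Math. Soc. 4 (1972), 323--326.

\bibitem{MPT} \'A.~M.~Moreno, J.~\'A.~Pel\'aez and J.~Taskinen, Bergman projection induced by radial weight acting on growth spaces, arXiv:2406.18446.

\bibitem{Si} N.~Sibony, Prolongement des fonctions holomorphes born\'ees et m\'etrique de Carath\'eodory, Invent. Math. 29 (1975), 205--230.

\end{thebibliography}

\end{document}
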